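\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\title{Russell's socks by forcing:\\
weak choice principles in generic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}\noindent
The axiom of choice (AC) passes from a model of ZF to all its generic extensions.
Its usual weak forms do not. G.~Monro~\cite{monro} added an amorphous set to Cohen's
model, which destroys the ordering principle. A.~Karagila and J.~Schilhan~\cite{ks}
destroyed dependent choice and countable choice over generalized Cohen models.
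On the other hand, proper forcing preserves dependent choice~\cite{ak}.

These counterexamples use the symmetries of particular models. They leave a general
problem: \emph{can a weak choice principle hold in every generic extension of a model
in which AC fails?} For countable choice the question is, as far as I know, due to
A.~Blass.

\smallskip\noindent
We prove the following, for each integer $n\ge2$.

\smallskip\noindent
i)~Over \emph{every} model of ZF in which AC fails, one can force a family of
$n$-element sets with no choice function (corollary~\ref{finite}). So the answer is
negative for choice from pairs, and for each consequence of AC which implies it, such
as the ordering principle.

\smallskip\noindent
ii)~If the model satisfies Blass's axiom of \emph{small violations of choice} (SVC),
this family can be taken \emph{countable} (corollary~\ref{socks}). For $n=2$, we get
Russell's sequence of pairs of socks. Thus AC is true as soon as it is true in one
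generic extension and countable choice from pairs is true in all of them.

\smallskip\noindent
SVC says that some set forcing makes AC true. It holds in every symmetric extension
of a model of ZFC by a set forcing, and in every model $L(X)$~\cite{blass}.

Result (i) has no extra hypothesis and settles the problem for finite choice. Result
(ii) settles it for countable and dependent choice \emph{only under SVC}; I have not
been able to remove this hypothesis. Without it, we still show that the problem is
the same for all principles between dependent choice and countable choice from finite
sets (corollary~\ref{equiv}).

\smallskip\noindent
The ground model is arbitrary, so we cannot use symmetries of it. Instead, we bound
the set of values which a name can take. For (i), this turns a name for a choice
function into a multiple choice function of the ground model. For (ii), we first show
that every set can be assumed to be built from finite sets by unions of chains. From a
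suitable chain we extract a complete dense order in which each closed unbounded set
contains a final segment. A generic sequence of cuts of this order violates countable
choice.

\smallskip\noindent
{\small{\bfseries Remark.} Several tools come from earlier work. Generic partitions are
used in~\cite{monro,ks}. The functions called labellings below serve, in another form,
as a substitute for antichains in the work of D.~Ikegami and P.~Schlicht~\cite{is}.
Lemma~\ref{transversal} is a counting argument of Erd\H{o}s and Lov\'asz~\cite{el}.
Lemma~\ref{tournament} is a relative of Kuratowski's free set theorem.
Lemma~\ref{dc} adapts an argument of Jensen~\cite[theorem~8.2]{jech}.
Lemma~\ref{seeds} is essentially in~\cite{blass} (see also~\cite[fact~2.2]{dgk}), and
lemma~\ref{koenig} uses K\"onig's diagonal argument.}

\section*{Conventions}\noindent
We work in ZF. A \emph{forcing} is a nonempty preordered set, and $q\le p$ means that
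$q$ is stronger than $p$. Statements about generic extensions abbreviate, as usual,
statements about the forcing relation. The universe is a generic extension of itself.
By two-step iteration, which needs no choice, a generic extension of a generic
extension is a generic extension.

$\Col(X)$ is the set $X^{<\omega}$ of finite sequences, ordered by extension. It makes
$X$ countable.

\smallskip\noindent
A \emph{multiple choice function} for a family $(S_i)_{i\in I}$ of nonempty sets gives,
for each $i$, a nonempty finite subset of $S_i$. We write $\MC(I)$ when every such
family indexed by $I$ has one. We shall use the following classical result.

\begin{theorem}[{\cite[theorem~9.1]{jech}}]\label{mc}
In ZF, if $\MC(I)$ holds for every set $I$, then AC holds.
\end{theorem}

\noindent
A \emph{labelling} of a forcing is a partial function $v$ on it such that $v(p)=v(q)$
whenever $p,q\in\dom v$ are compatible.

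The main example is this. Let $r$ force that $\dot x$ belongs to a given set of the
ground model. Put $v(p)=x$ when $p\le r$ and $p\Vdash\dot x=\check x$. The range of
this labelling is called the set of \emph{possible values} of $\dot x$ below $r$.
The condition $r$ forces that $\dot x$ belongs to it.

\section*{Generic partitions}\noindent
A \emph{transversal} of a family of sets is a set which meets each of them.

\begin{lemma}\label{transversal}
Let $\mathcal D$ be a family of sets of size $\le m$ with no transversal of size $<t$,
where $m\ge1$ and $t$ are integers. Then $\mathcal D$ has at most $m^t$ transversals of
size $t$.
\end{lemma}\noindent
We use induction on $t$, the case $t=0$ being clear. If $t>0$, then $\mathcal D$ has a
member $d$. A transversal of size $t$ contains some $x\in d$. Its other elements form
a transversal of $\{d'\in\mathcal D;\ x\notin d'\}$, and this family has no
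transversal of size $<t-1$. So each $x\in d$ accounts for at most $m^{t-1}$
transversals.
\cqfd

\begin{theorem}\label{partition}
Let $n\ge2$, and suppose that $\MC(I)$ fails. Then some forcing adds a family of
$n$-element sets, indexed by $I$, which has no choice function.
\end{theorem}\noindent
Let $(S_i)_{i\in I}$ have no multiple choice function. Replacing $S_i$ with
$\{i\}\times S_i\times\omega$, we may suppose that the $S_i$ are infinite and pairwise
disjoint.

A condition is a finite partial function $p$ from $\bigcup_iS_i$ into $n$. We call its
values \emph{colours}, and write $p_i$ for its restriction to $S_i$. Put $q\le p$ when
$\dom q\supseteq\dom p$ and
\[
q(x)=q(y)\iff p(x)=p(y)\qquad\text{for all $i\in I$ and $x,y\in\dom p_i$.}
\]
Permuting the colours within one $S_i$ gives an equivalent condition.

Let $G$ be generic. For $x,y\in S_i$, put $x\sim y$ when $p(x)=p(y)$ for some $p\in G$.
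By density, this is an equivalence relation on $S_i$ with exactly $n$ classes. Let
$\Pi_i$ be the set of these classes.

Suppose that $r$ forces that $\dot f$ is a choice function for $(\Pi_i)_{i\in I}$. We
define, in the ground model, a multiple choice function for $(S_i)_{i\in I}$.

\smallskip\noindent
Fix $i$. Let $\mathcal F$ be the set of conditions $p\le r$ which force
$\check x\in\dot f(i)$ for some $x\in\dom p_i$. It is not empty. We have:

\smallskip\noindent
$(*)$\quad If $p,q\in\mathcal F$ and $\dom p_i\cap\dom q_i=\emptyset$, then $p\cup q$
is not a function.

\smallskip\noindent
Indeed, let $x\in\dom p_i$ and $y\in\dom q_i$ witness that $p,q\in\mathcal F$. Permute
the colours of $q$ within $S_i$, so as to get $q'$ with $q'(y)\ne p(x)$. If $p\cup q$
is a function, so is $p\cup q'$. This condition is below $p$ and $q$. It forces that
$x,y$ both lie in the class $\dot f(i)$, and also that $x\not\sim y$, which is absurd.

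\smallskip\noindent
Let $m$ be the least size of an element of $\mathcal F$, and let
\[
\mathcal D=\{\dom p_i;\ p\in\mathcal F,\ |p|=m\}.
\]
Consider finitely many pairwise disjoint members of $\mathcal D$, and corresponding
conditions of size~$m$. Let $u$ be the union of the domains of these conditions. Each
condition is contained in a proportion $n^{-m}$ of the functions from $u$ to $n$.
By $(*)$, no function contains two of them. So there are at most $n^m$ of them.

Therefore $\mathcal D$ has a maximal disjoint subfamily which is finite. Its union is
a finite transversal of $\mathcal D$. Let $t\ge1$ be the least size of a transversal,
and let $F_i$ be the union of all transversals of size $t$. By minimality
$F_i\subseteq S_i$, and by lemma~\ref{transversal} it is finite.

The nonempty set $F_i$ has been defined from $i$, $r$ and $\dot f$ without any choice.
Hence $i\mapsto F_i$ is a multiple choice function, which is a contradiction.
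\cqfd

\begin{corollary}\label{finite}
For each $n\ge2$, the following are equivalent in ZF:\\
i)~AC.\\
ii)~In every generic extension, every set can be linearly ordered.\\
iii)~In every generic extension, every family of $n$-element sets has a choice
function.
\end{corollary}\noindent
(i) implies (ii) because forcing preserves AC. For (ii) $\Rightarrow$ (iii), order the
union of the family and take least elements. Finally (iii) implies (i), by
theorems~\ref{partition} and~\ref{mc}.
\cqfd

\section*{Countable families}\noindent
By theorem~\ref{partition}, in order to get a countable family it is enough to force
the failure of $\MC(\omega)$.

\smallskip\noindent
{\bfseries Notation.} (H) is the statement: ``$\MC(\omega)$ holds in every generic
extension''. If (H) is true, it remains true in every generic extension.

\begin{theorem}\label{main}
In ZF, SVC and \emph{(H)} together imply AC.
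\end{theorem}\noindent
The proof takes up the whole of this section.

\subsection*{Dependent choice in ordered sets}

\begin{lemma}\label{dc}
Assume \emph{(H)}. Let $X$ be a linearly ordered set, and $R$ a binary relation on $X$
such that $\forall x\exists y\,(xRy)$. Then each $x_0\in X$ begins an infinite path
$x_0Rx_1Rx_2\ldots$
\end{lemma}\noindent
Suppose not. Restricting $X$ to the points which can be reached from $x_0$, we may
suppose that there is no infinite path at all.

Let $\Sigma$ be the set of injections from an ordinal into $X$. It is linearly ordered,
first by length and then lexicographically. Every family $(B_\alpha)_{\alpha<\lambda}$
of nonempty subsets of $\Sigma$ has a choice function. Indeed, it has one after forcing
with $\Col(\lambda)$: apply $\MC(\omega)$ and take least elements. Let $r$ force that
$\dot f$ is such a function. Since $\Col(\lambda)$ is well-orderable, we can take for
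each $\alpha$ the first condition below $r$ which decides $\dot f(\alpha)$.

If $W\subseteq X$ is well-orderable, the absence of infinite paths allows us to define
a rank on $W$:
\[
\rho_W(x)=\sup\{\rho_W(y)+1;\ y\in W,\ xRy\}.
\]
This rank does not decrease when $W$ grows. Its range is an ordinal which injects into
$W$. So its values are below the Hartogs number of $X$.

But we show, by induction on $\alpha$, that each $x\in X$ belongs to a well-orderable
$W$ with $\rho_W(x)\ge\alpha$. For $\alpha=0$, take $\{x\}$. For $\alpha+1$, take $y$
with $xRy$, and add $x$ to a set which works for $y$ and $\alpha$. For a limit
$\alpha$, choose for each $\beta<\alpha$ an element of $\Sigma$ whose range works for
$x$ and $\beta$. The union of these ranges is well-orderable and works for $\alpha$.
This is a contradiction.
\cqfd

\subsection*{Unions of chains}\noindent
A \emph{chain} is a set which is linearly ordered by inclusion. Let $\K_0$ be the class
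of finite sets. For $\alpha>0$, let $\K_\alpha$ be the class of unions of chains of
elements of $\bigcup_{\beta<\alpha}\K_\beta$. Put $\K=\bigcup_\alpha\K_\alpha$.

By induction on $\alpha$, an element of $\K_\alpha$ is still in $\K_\alpha$ in every
generic extension.

\begin{lemma}\label{closure}
The class $\K$ is closed under subsets and under unions of chains. If $A\in\K$ and
$(B_a)_{a\in A}$ is a family of elements of $\K$, then $\bigcup_{a\in A}B_a\in\K$.
In particular, $\K$ is closed under countable unions.
\end{lemma}\noindent
For subsets, use induction on $\alpha$, intersecting each member of a chain with the
subset. For unions of chains, use replacement to bound the levels of the members.

Next we show that $A\cup B\in\K$ for $A,B\in\K$. When $B$ is finite, use induction on
the level of $A$. In general, use induction on the level of $B$. In both cases, the
point is that adding a fixed set to each member of a chain gives a chain.

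This proves the assertion about $\bigcup_{a\in A}B_a$ for finite $A$. If $A$ is the
union of a chain $L$ of sets of lower level, the sets $\bigcup_{a\in A'}B_a$ for
$A'\in L$ form a chain, and induction applies. Finally $\omega\in\K_1$.
\cqfd

\begin{lemma}\label{tournament}
Let $N$ be a function from a set $R$ into $\K$. Suppose that $x\in N(y)$ or
$y\in N(x)$ for all distinct $x,y\in R$. Then $R\in\K$.
\end{lemma}\noindent
For $x\in R$, put $c_0(x)=\{x\}$ and $c_{k+1}(x)=R\cap\bigcup_{y\in c_k(x)}N(y)$.
By lemma~\ref{closure}, the set $c(x)=\bigcup_kc_k(x)$ is in $\K$. If $x\in N(y)$,
then $c(x)\subseteq c(y)$. So the sets $c(x)$ form a chain, whose union is $R$.
\cqfd

\begin{proposition}\label{allK}
If \emph{(H)} holds, every set belongs to $\K$.
\end{proposition}\noindent
Suppose that $S\notin\K$. We force with the pairs $(s,W)$ of disjoint subsets of $S$
such that $s$ is finite and $W\in\K$. A condition is stronger when both its components
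are larger. Thus $(s,W)$ and $(s',W')$ are compatible exactly when
$s\cap W'=s'\cap W=\emptyset$.

\smallskip\noindent
$\bullet$~~\emph{The range $R$ of any labelling $v$ belongs to $\K$.}

By closure under countable unions, we may suppose that $|s|\le m$ for all
$(s,W)\in\dom v$. We use induction on $m$. If $m=0$, all these conditions are
compatible, and $R$ has at most one element.

Let $m>0$. For $y\in S$, let $R_y$ be the set of values $v(s,W)$ with $y\in s$.
For these conditions $y\notin W$, so the map $(s\setminus\{y\},W)\mapsto v(s,W)$ is a
labelling. By induction, $R_y\in\K$. Hence $R(W)=\bigcup_{y\in W}R_y$ belongs to $\K$
whenever $W$ does. For $x\in R$, put
\[
N(x)=\bigcap\{R(W);\ v(s,W)=x\text{ for some }s\}\in\K.
\]
Let $x,x'\in R$ be distinct, with $x'\notin N(x)$. There is a condition $(s,W)$ of
value $x$ such that $x'\notin R(W)$. Let $(s',W')$ be any condition of value $x'$.
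Then $s'\cap W=\emptyset$. The two conditions are incompatible, so
$s\cap W'\ne\emptyset$, and therefore $x\in R(W')$. This shows that $x\in N(x')$.
Lemma~\ref{tournament} now gives $R\in\K$.

\smallskip\noindent
$\bullet$~~\emph{$\MC(\omega)$ fails in the extension.}

Let $A$ be the union of the first components of the generic filter. It is infinite,
because $s\cup W\ne S$ for every condition. Suppose that $\MC(\omega)$ holds. Apply it
to the sets $[A]^k$ of $k$-element subsets of $A$, and take unions. We get a sequence
of finite sets $F_k\subseteq A$ with $|F_k|\ge k$. Let $(s,W)$ force this.

Each $F_k$ is in the ground model. Let $B$ be the union of all possible values, below
$(s,W)$, of all the $\dot F_k$. By the first point and lemma~\ref{closure}, $B\in\K$.
The condition $(s,W\cup(B\setminus s))$ then forces
$F_k\subseteq A\cap B\subseteq s$ for every $k$, which is absurd.
\cqfd

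\subsection*{Seeds}\noindent
{\bfseries Notation.} We write $A\preceq X$ when $A$ is the image of a subset of
$X^{<\omega}\times\kappa$, for some ordinal~$\kappa$.

This relation is transitive: a finite sequence of elements of
$X^{<\omega}\times\kappa$ is coded by the concatenation of its first components,
together with one ordinal. Note also that $X\cup W\preceq X$ when $W$ is
well-orderable.

\smallskip\noindent
A set $X$ is a \emph{seed} if $A\preceq X$ for every set $A$. The empty set, or any
finite set, is a seed if and only if AC holds. In its original form~\cite{blass}, SVC
says that there is a set $S$ such that every nonempty set is an image of
$S\times\kappa$ for some ordinal $\kappa$. So it amounts to the existence of a seed.

\begin{lemma}\label{seeds}\ \\
i)~A seed remains a seed in every generic extension.\\
ii)~Let $G$ be generic for $\Col(X)$ over $V$, and let $Y\in V$. Then $Y$ is a seed in
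$V[G]$ if and only if $X\cup Y$ is a seed in $V$. In particular, $V[G]$ satisfies AC if
and only if $X$ is a seed in $V$.
\end{lemma}\noindent
i)~Each set of the extension is the image, by evaluation, of a subset of a set of names
which lies in $V$.

\smallskip\noindent
ii)~In $V[G]$, the set $X$ is countable, so $X\cup Y\preceq Y$. Together with (i), this
gives one direction.

Conversely, suppose that $Y$ is a seed in $V[G]$, and let $A\in V$. Some $r$ forces
that $\dot f$ maps a subset of $Y^{<\omega}\times\kappa$ onto $A$. Send $(p,s,\alpha)$
to $a$ when $p\le r$ and $p\Vdash\dot f(s,\alpha)=\check a$. In $V$, this maps a subset
of $X^{<\omega}\times Y^{<\omega}\times\kappa$ onto $A$. Hence $A\preceq X\cup Y$.
\cqfd

\begin{lemma}\label{koenig}
Assume $\MC(\omega)$. If a seed $Z$ is the union of a sequence
$Z_0\subseteq Z_1\subseteq\cdots$, then some $Z_k$ is a seed.
\end{lemma}\noindent
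Let $\Phi$ map a subset of $Z^{<\omega}\times\kappa$ onto the set of
$\omega$-sequences of finite subsets of $Z$. Put
\[
B_k=\bigcup\{\Phi(s,\alpha)(k);\ (s,\alpha)\in\dom\Phi,\ s\in Z_k^{<\omega}\}.
\]
Suppose that $B_k\ne Z$ for every $k$. Then there is a sequence of nonempty finite
sets $F_k\subseteq Z\setminus B_k$. This sequence is some $\Phi(s,\alpha)$, and
$s\in Z_k^{<\omega}$ for some $k$. So $F_k\subseteq B_k$, which is absurd.

Hence $B_k=Z$ for some $k$. Force with $\Col(Z_k)$. In the extension, $Z$ is the union
of a well-ordered family of finite sets. The same is then true of
$Z^{<\omega}\times\lambda$ for each ordinal $\lambda$, and therefore of every set,
since $Z$ is still a seed.

This gives $\MC(I)$ for every $I$: decompose $\bigcup_iS_i$ in this way, and intersect
$S_i$ with the first finite piece which meets it. By theorem~\ref{mc}, the extension
satisfies AC. By lemma~\ref{seeds}(ii), $Z_k$ is a seed.
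\cqfd

\subsection*{Tight lines}\noindent
In a linear order, \emph{bounded} will mean bounded above. Suppose that there is no
greatest element, and that each bounded subset has a least upper bound. A \emph{club}
is then an unbounded set which contains the least upper bound of each of its nonempty
bounded subsets. A \emph{final segment} is a set $\{x;\ x\ge b\}$. An \emph{interval}
is a set $(a,b)=\{x;\ a<x<b\}$ with $a<b$, and an \emph{open set} is a union of
intervals.

\smallskip\noindent
A \emph{tight line} is a linear order $D$, together with a subset $E$, such that:

\smallskip\noindent
(T1)~$D$ has a least element and no greatest element, every bounded subset of $D$ has
a least upper bound, and $E$ meets every interval.\\
(T2)~If $b\in D$, $A\subseteq D$ and $A\preceq\{e\in E;\ e\le b\}$, then $A$ is
bounded.\\
(T3)~Every club of $D$ contains a final segment.

\smallskip\noindent
By (T1), $D$ is densely ordered. By (T2), its countable subsets are bounded.

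\begin{proposition}\label{exists}
Assume SVC and \emph{(H)}, and suppose that AC fails. Then some generic extension
contains a tight line.
\end{proposition}\noindent
Let $\alpha$ be the least ordinal such that, in some generic extension, AC fails and
$\K_\alpha$ contains a seed. It exists by proposition~\ref{allK}. We work in such an
extension, where (H) still holds, and fix a seed $Z\in\K_\alpha$.

Since AC fails, $Z$ is infinite and $\alpha>0$. So $Z$ is the union of a chain $L$ of
elements of $\bigcup_{\beta<\alpha}\K_\beta$.

\smallskip\noindent
(1)\quad\emph{If $X$ is not a seed and $Y\in L$, then $X\cup Y$ is not a seed.}

\smallskip\noindent
Otherwise, force with $\Col(X)$. By lemma~\ref{seeds}(ii), AC still fails and $Y$
becomes a seed. This contradicts the minimality of $\alpha$.

\smallskip\noindent
Taking $X=\emptyset$, we see that no element of $L$ is a seed. In particular
$Z\notin L$. Let $M$ be the set of those unions of subsets of $L$ which are different
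from $Z$. It is a chain containing $L$ and $\emptyset$.

Each $x\in M$ is strictly contained in an element of $L$: take one which has a point
outside~$x$. So $M$ has no greatest element, and no element of $M$ is a seed. A subset
of $M$ is bounded if and only if its union is not $Z$. In that case, the union is its
least upper bound.

\smallskip\noindent
(2)\quad\emph{If $X$ is not a seed, $A\subseteq M$ and $A\preceq X$, then $A$ is
bounded.}

\smallskip\noindent
Let $A$ be an image of a subset of $X^{<\omega}\times\kappa$, and suppose that
$\bigcup A=Z$. The set $X'=X\cup\kappa$ is not a seed. Force with $\Col(X')$. Then $A$
becomes countable, so the seed $Z$ is the union of an increasing sequence of elements
of $A$. None of these is a seed in the extension, by (1) and lemma~\ref{seeds}(ii).
This contradicts lemma~\ref{koenig}.

\smallskip\noindent
Since $Z$ is a seed, we can list all the clubs of $M$ as $(C_i)$, with
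$i\in Z^{<\omega}\times\kappa$. Consider their diagonal intersection:
\[
\Delta=\{x\in M;\ x\in C_i\text{ for every }i\in x^{<\omega}\times\kappa\}.
\]
(3)\quad\emph{$\Delta$ is a club of $M$, and each club of $M$ contains a final segment
of $\Delta$.}

\smallskip\noindent
The second assertion holds because any given $i$ belongs to $x^{<\omega}\times\kappa$
for all large enough $x\in M$.

Let $x$ be the union of a nonempty bounded set $A\subseteq\Delta$, and let
$i\in x^{<\omega}\times\kappa$. Then $i\in a^{<\omega}\times\kappa$ for some $a\in A$.
The elements of $A$ which contain $a$ are all in $C_i$, and their union is $x$. So
$x\in C_i$. This shows that $x\in\Delta$.

It remains to see that $\Delta$ is unbounded. Write $xRy$ when $x\subsetneq y$ and
each $C_i$ with $i\in x^{<\omega}\times\kappa$ has an element $c$ such that
$x\subseteq c\subseteq y$. Given $x$, let $m_i$ be the greatest lower bound in $M$ of
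$\{c\in C_i;\ c\supseteq x\}$. By (2), the set of the $m_i$, for
$i\in x^{<\omega}\times\kappa$, is bounded. Any $y$ strictly above $x$ and all these
$m_i$ satisfies $xRy$.

By lemma~\ref{dc}, any $x_0\in M$ begins a path $x_0Rx_1R\ldots$ Its union $x$ is in
$M$, by (2) with $X=\emptyset$. If $i\in x^{<\omega}\times\kappa$, then $C_i$ has an
element between $x_k$ and $x_{k+1}$ for all large $k$. Hence $x$ is the union of
$\{c\in C_i;\ c\subseteq x\}$, and so $x\in C_i$. Thus $x\in\Delta$, which proves (3).

\smallskip\noindent
Now consider the elements of $\Delta$ which are the union of a nonempty set of strictly
smaller elements of $\Delta$. They form a club of $M$: closure is clear, and
unboundedness follows from lemma~\ref{dc} and (2). By (3), this club contains a final
segment
\[
D=\{x\in\Delta;\ x\supseteq x_*\},\qquad\text{with }x_*\in\Delta.
\]
The order $D$ is therefore dense. It has a least element and no greatest element, and
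its nonempty bounded subsets have their unions as least upper bounds. A club of $D$ is
a club of~$M$, so (T3) follows from (3).

For $z\in Z\setminus x_*$, let $d(z)=\bigcup\{x\in D;\ z\notin x\}$. This is the
greatest element of $D$ which omits~$z$. Let $E$ be the set of the $d(z)$.

Given $x<y$ in $D$, take $u\in D$ with $x<u<y$, and $z\in y\setminus u$. Then
$u\le d(z)<y$. This completes (T1).

Given $b\in D$, take $b'>b$ in $D$. If $d(z)\le b$, then $z\in b'$. Hence
$\{e\in E;\ e\le b\}\preceq b'$. Since $b'$ is not a seed, (T2) follows from (2).
\cqfd

\subsection*{Generic cuts of a tight line}\noindent
In this subsection $(D,E)$ is a tight line. Neither SVC nor (H) is assumed.

\begin{lemma}\label{open}\ \\
i)~An unbounded set $A\subseteq D$ meets every interval contained in some final
segment.\\
ii)~Two unbounded open sets have a common point.\\
iii)~The union of a family of pairwise disjoint bounded open sets is bounded.
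\end{lemma}\noindent
i)~The least upper bounds of the nonempty bounded subsets of $A$ form a club. By (T3),
it contains all $x\ge b$, for some $b$. If $b\le a<a'$, take $x\in(a,a')$. It is the
least upper bound of a subset of $A$, so $A$ has a point $y$ with $a<y\le x$.

\smallskip\noindent
ii)~An unbounded open set contains an interval in each final segment. Apply (i) to the
other set.

\smallskip\noindent
iii)~Otherwise, the set $A$ of the least upper bounds of the nonempty members is
unbounded. By (i), some member $U$ contains an interval $J$ which meets $A$. Let
$\sup U'\in J$, where $U'$ is a nonempty member. Then $U'$ meets $J$, so $U'=U$. But
$J\subseteq U$ has points above $\sup U'$, which is absurd.
\cqfd

\noindent
{\bfseries Notation.} $P$ is the set of intervals with endpoints in $E$, ordered by
inclusion. Two of them are compatible exactly when they meet. The power $P^m$ is
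ordered coordinatewise.

\begin{lemma}\label{bounded}
For each integer $m$, every labelling of $P^m$ with values in $D$ has bounded range.
\end{lemma}\noindent
We use induction on $m$. The set $P^0$ has only one element. Let $v$ be a labelling of
$P^{m+1}$. We may suppose that its domain is closed downwards, by giving the value
$v(p)$ to all conditions below $p$.

Each condition can be strengthened so that one of its intervals lies to the right of
all the others. To see this, take an interval with the greatest right endpoint, and a
point $e\in E$ in it which is above all the left endpoints. Keep the part of this
interval above $e$, and the parts of the others below $e$.

There are $m+1$ possible positions for this interval. By symmetry, it is enough to
bound the values $v(q,J)$, where $q\in P^m$ and $J\in P$ lies to the right of all the
intervals of $q$.

\smallskip\noindent
For $q\in P^m$ and $z\in D$, define the open set
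\[
U(q,z)=\bigcup\{J\in P;\ v(q,J)=z\}.
\]
If $q,q'$ are compatible and $z\ne z'$, then $U(q,z)$ and $U(q',z')$ are disjoint.

Put $v'(q)=z$ when $U(q,z)$ is unbounded. By lemma~\ref{open}(ii), this defines a
labelling of $P^m$. By induction, its range is bounded.

For fixed $q$, the union of those $U(q,z)$ which are bounded is bounded, by
lemma~\ref{open}(iii). Let $h(q)$ be its least upper bound. Put
\[
C=\{x\in D;\ h(q)\le x\text{ for every $q\in P^m$ whose endpoints are all $<x$}\}.
\]
This set is closed under least upper bounds, since each $q$ has finitely many
endpoints. It is also unbounded. Indeed, given $x_0$, let $x_{k+1}$ be the least upper
bound of $x_k$ and of the $h(q)$, for $q$ with all endpoints $\le x_k$. This exists by
(T2), and so does $\sup_kx_k$, which belongs to $C$. By (T3), there is $b\in D$ such
that $C$ contains all $x\ge b$.

\smallskip\noindent
Now let $v(q,J)=z$, with $J$ to the right of the intervals of $q$. There are two cases.

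\smallskip\noindent
$\bullet$~~The right endpoint of $J$ is $\le b$. Then all the endpoints of $(q,J)$ are
$\le b$. By (T2), the values of $v$ on such conditions form a bounded set.

\smallskip\noindent
$\bullet$~~The right endpoint of $J$ is $>b$. Take $x<y$ in $J$ with $x\ge b$. The
endpoints of $q$ are $<x$, so $h(q)\le x<y$. But $y\in U(q,z)$. Hence $U(q,z)$ is
unbounded, and $z$ belongs to the bounded range of $v'$.
\cqfd

\begin{proposition}\label{kills}
If there is a tight line, then $\MC(\omega)$ fails in some generic extension.
\end{proposition}\noindent
We force with $\bigcup_mP^m$, where $q\le p$ means that $q$ is at least as long as $p$
and $q(k)\subseteq p(k)$ for $k\in\dom p$. Let $G$ be generic. Let $A_k$ be the set of
the right endpoints of the intervals $q(k)$, for $q\in G$ of length $>k$. Each $A_k$ is
a nonempty subset of $D$.

If $\MC(\omega)$ holds in the extension, then $(A_k)$ has a choice function, since $D$
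is linearly ordered. Let $r$ force that $\dot f$ is one, and let $k$ be the length of
$r$.

The values of $\dot f(k)$ decided by conditions $q\le r$ of length $m$ form the range
of a labelling of~$P^m$. By lemma~\ref{bounded}, this range has a least upper bound
$b_m$. The sequence $(b_m)$ is defined in the ground model, so it is bounded by some
$b$. Thus $r$ forces $\dot f(k)\le b$.

Extend $r$ by an interval $J\in P$ lying above $b$. If this condition is in $G$, then
each $q(k)$ with $q\in G$ meets $J$. So all the elements of $A_k$ are $>b$, which is a
contradiction.
\cqfd

\subsubsection*{End of the proof of theorem~\ref{main}}\noindent
Assume SVC and (H), and suppose that AC fails. By proposition~\ref{exists}, some
generic extension contains a tight line. By proposition~\ref{kills}, $\MC(\omega)$
fails in a further generic extension. This contradicts (H).
\cqfd

\section*{Socks}

\begin{corollary}\label{socks}
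Assume SVC, suppose that AC fails, and let $n\ge2$. Then, in some generic extension,
there is a countable family of $n$-element sets with no choice function. In this
extension countable choice and dependent choice fail, and there is an infinite
Dedekind-finite set.
\end{corollary}\noindent
By theorem~\ref{main}, we can force the failure of $\MC(\omega)$. We then apply
theorem~\ref{partition} with $I=\omega$, and get a family $(\Pi_k)_{k\in\omega}$.

Let $T$ be the set of finite sequences $t$ with $t(k)\in\Pi_k$ for all $k\in\dom t$.
It is infinite, and has finitely many elements of each length. An injection of $\omega$
into $T$ would therefore list sequences of unbounded length. For each $k$, the first
listed sequence of length $>k$ would select an element of $\Pi_k$. So $T$ is
Dedekind-finite.
\cqfd

\noindent
The last result does not use SVC.

\begin{corollary}\label{equiv}
In ZF, if one of the following principles holds in every generic extension, then so do
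the others:\\
i)~Dependent choice.\\
ii)~Countable choice.\\
iii)~Every Dedekind-finite set is finite.\\
iv)~Every countable family of nonempty finite sets has a choice function.
\end{corollary}\noindent
In any model of ZF, each principle implies the next one. For the last implication, use
the set $T$ above.

Suppose that (iv) holds in every generic extension. By theorem~\ref{partition}, so does
$\MC(\omega)$. Together, these two give (ii) in every generic extension.

Now work in any generic extension, and consider a family of nonempty sets indexed by an
ordinal $\lambda$. It gets a choice function after forcing with $\Col(\lambda)$. As in
the proof of lemma~\ref{dc}, it therefore has one already. Finally, choice for all
well-ordered families implies (i), by Jensen's theorem~\cite[theorem~8.2]{jech}.
\cqfd

\end{document}
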